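# Measuring dimension and entropy of spatially extended chaos by recurrence plots of optimal length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recurrence plot measures have been found numerically to follow the dimension and the divergence rate of spatially extended systems. In this letter we determine how long a time series must be for a quantitative measurement. For a lattice of $N$ sites that mixes in space and time, a single binary recurrence plot of $n$ noisy observations gives consistent estimates of the dimension density and the entropy density whenever $n/N\to\infty$. The equations of motion are not needed. The condition is sharp: for $n=O(N)$ there are chaotic lattices with different Kaplan–Yorke dimensions and Lyapunov exponents whose noisy recurrence plots cannot be distinguished. We also prove that the transitivity dimension stays bounded as $N$ grows.

## 1. Introduction

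A recurrence plot (RP) records which pairs of states along a trajectory are close [1]. Marwan, Kurths and Foerster [2] computed RPs of the Lorenz96 model with up to $N=50$ sites. They found correlations of about 0.7 in magnitude between RP measures and the Kaplan–Yorke dimension $D_{\rm KY}$ or the maximal Lyapunov exponent. Their transitivity dimension was smaller than $D_{\rm KY}$ by a factor of about 2.5. They left open the limits of the method and the length $n$ of the time series required for a given number of degrees of freedom.

For a fixed system, a long RP allows the dynamics to be reconstructed [3,4]. However, estimating a dimension from the scaling of the recurrence rate requires a length exponential in that dimension [5]. Local estimates of dimension and entropy densities avoid this cost [6,7], but they use spatially resolved data, which an RP discards.

The closest rigorous results concern random geometric graphs with independent points. Their clique densities have limits given by a central limit theorem [8]. Gaussian points in dimension $N$ can be recovered from thresholded inner products when $n\gg N\log n$ [9,10,11], and not when $n\lesssim N$ [12]. These results do not settle the question. An attractor is neither Gaussian nor independently sampled, and so few recovered points are still far apart. Conversely, a single number might be estimated without recovering the points, since geometry is already detectable for $n\gg N^{1/3}$ [13].

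In this letter we show that $n/N\to\infty$ is necessary and sufficient. We construct estimators that converge to the dimension and entropy densities of every mixing lattice, show that the transitivity dimension does not, and prove the matching lower bound on lattices of baker maps.

## 2. The lattice model

Let $x_k(t)\in\mathbb R^q$ be the state of site $k\in\mathbb Z$ at time $t\in\mathbb Z$, with its mean subtracted. We assume that it is a fixed measurable function of an array of independent, identically distributed (i.i.d.) symbols on $\mathbb Z^2$, shifted by $(k,t)$. For a deterministic system, the symbols encode the initial condition. Let $x_k^{(\ell)}(t)$ be the conditional expectation of $x_k(t)$ given the symbols within $\ell$ sites and $\ell$ time steps. The lattice is *$K$-mixing* if, for all $\ell\ge0$,

$$|x_k(t)|\le K,\qquad \mathbb E|x_k(t)|^2\ge 1/K,\qquad \mathbb E|x_k(t)-x_k^{(\ell)}(t)|^2\le Ke^{-\ell/K}.\tag{1}$$

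It is *mixing* if this holds for some $K$.

An example is the coupled map lattice $u_k\mapsto 2u_k+\epsilon g(u_{k-1},u_k,u_{k+1}) \bmod 1$, with smooth periodic $g$ and small $\epsilon$, seen through a nonconstant Lipschitz observable. Its natural measure is coded, with exponentially decaying influence, by a high-temperature Gibbs measure [14]. That measure can be sampled from i.i.d. random clocks by tracing heat-bath updates backwards [15]. An update inspects range $\ell\ge1$ with probability $w_\ell\le C\epsilon e^{-c\ell}$, so that $\sum_\ell w_\ell(2\ell+1)^2e^{c\ell/2}<1$. Summing over chains of inspections shows that distance $\ell$ is exceeded with probability $O(e^{-c\ell/2})$, which gives (1). For the Lorenz96 model, (1) is a hypothesis that we do not prove.

We observe $N$ consecutive sites, $\vec x(t)=(x_1(t),\dots,x_N(t))$, through

$$\vec y(t)=\vec x(t)+\vec\beta(t)+\sigma\vec\xi(t),\qquad t=1,\dots,n.\tag{2}$$

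Here $\vec\xi$ is independent standard Gaussian white noise, and its level $\sigma\ge0$ is known. The term $\vec\beta$ is arbitrary subject to $\mathbb E|\vec\beta(t)|^4\le K$. It allows for boundary effects, such as closing the lattice into a ring.

For a law $\nu$ of patterns on $M$ sites and $\tau$ time steps, the resolution achieved with $r$ nats per site and step is given by

$$\Delta(r;\nu)^2=\inf_{|\mathcal C|\le e^{rM\tau}}\frac1{M\tau}\int \operatorname{dist}(z,\mathcal C)^2\,d\nu(z).\tag{3}$$

The infimum runs over finite codebooks $\mathcal C\subset\mathbb R^{qM\tau}$. Write $\Delta_{M,\tau}(r)$ for its value on the noise-free field $x$. Put $\Delta_1=\inf_M\Delta_{M,1}$ and $\Delta_\infty=\inf_{M,\tau}\Delta_{M,\tau}$. The *dimension density* and the *entropy density* are

$$d=\lim_{r\to\infty}\frac{r}{\ln(1/\Delta_1(r))},\qquad h=\inf\{r:\Delta_\infty(r)=0\}.\tag{4}$$

The number $d$ is the information dimension per site [16,17]. The Kaplan–Yorke conjecture, in its extensive form, identifies it with $\lim D_{\rm KY}/N$.

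The number $h$ is the Kolmogorov–Sinai entropy per site and time step. Indeed, the typical patterns of a fine partition form a codebook, by the Shannon–McMillan theorem. Conversely, an accurate code predicts most cells of any finite partition with null boundaries, so Fano's inequality bounds the entropy by $r$.

## 3. Recurrence plot analysis

As in [2], we use the Euclidean norm and a fixed recurrence rate $p\in(0,1)$. Thus

$$R_{ij}=\Theta\big(\varepsilon-|\vec y(i)-\vec y(j)|\big),\tag{5}$$

where $\Theta$ is the step function with $\Theta(0)=1$, and $\varepsilon$ is the smallest threshold with $\sum R_{ij}\ge pn^2$. An *RP estimator* is a function of $R$, $\varepsilon$ and the known numbers $N,q,p,\sigma$.

**Theorem 1.** *Let $N\to\infty$ and $n=n(N)$.*

*(a) If $n/N\to\infty$, there are RP estimators $\hat d,\hat h$, the same for all lattices, with the following property. For every mixing lattice, $\hat h\to h$ in probability, and $\hat d\to d$ in probability whenever the limit in (4) exists.*

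*(b) Let $\sigma>0$ and $q\ge3$. For all $C,\delta>0$ there are deterministic mixing lattices A and B with*

$$d^A<1+\delta,\qquad d^B>2-\delta,\qquad h^A-h^B>1/\delta,$$

*whose distance matrices $(|\vec y(i)-\vec y(j)|)_{ij}$ have total variation distance tending to zero, uniformly in $n\le CN$. Both lattices satisfy $D_{\rm KY}=dN$ and $\lambda_{\max}=h$.*

Hence, for $\sigma>0$ and $q\ge3$, either density can be estimated consistently for all mixing lattices if and only if $n/N\to\infty$.

The dimension measure used in [2] is the transitivity dimension [18],

$$D_{\mathcal T}=\frac{\ln\mathcal T}{\ln(3/4)},\qquad \mathcal T=\frac{\sum R_{ij}R_{ik}R_{jk}}{\sum R_{ij}R_{ik}},\tag{6}$$

with sums over distinct indices.

**Theorem 2.** *For every mixing lattice, if $N\to\infty$ and $n/N\to\infty$, then $\mathcal T\ge p-o(1)$ in probability. In particular, for $p=0.1$ we have $D_{\mathcal T}<8.01$ with probability tending to one.*

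The discrepancy between an extensive $D_{\rm KY}$ and $D_{\mathcal T}$ therefore grows without bound.

The estimators of Theorem 1 have two stages. Let $\varphi$ be the standard normal density and $\Psi$ its upper tail. Such scalar functions act on matrices entrywise, and $\circ$ is the entrywise product. We write $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_4,\|\cdot\|_\infty$ for Schatten norms, so that $\|\cdot\|_2$ is the Frobenius norm and $\|\cdot\|_\infty$ the operator norm.

*Stage 1 (parameters $J,B,L$).* Divide $[0,1]$ into $J$ equal intervals. Group the times $i$ by the interval containing their local recurrence rate $n^{-1}\sum_jR_{ij}$, as in the degree sorting of [19]. Let $\hat P$ be the matrix obtained by averaging $R$ over each pair of groups. Put $\hat\theta=\Psi^{-1}(\hat P)$ and

$$Q_{ij}=\frac{R_{ij}-\hat P_{ij}}{\varphi(\hat\theta_{ij})}\ \text{ if }|\hat\theta_{ij}|\le B,\qquad Q_{ij}=0\ \text{ otherwise}.\tag{7}$$

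Keep the $qN$ largest eigenvalues of $Q$, clipped to $[0,Ln/\sqrt N]$, and set the others to zero. Write the result as $\hat G=ZZ^{\sf T}$, with $Z$ of size $n\times qN$. Rescale $Z$ to a matrix $\hat Y$ with $\|\hat Y\|_2^2=n\varepsilon^2/2$, and call its rows $\hat y(t)$.

*Stage 2 (parameters $r,M,\tau,\eta$).* For an orthogonal $qN\times qN$ matrix $O$, let $U_\mu$, $\mu\le\lfloor N/M\rfloor$, be its consecutive groups of $qM$ rows. Let $\hat\chi_O$ be the empirical characteristic function, over all $\mu$ and $t$, of the patterns $(U_\mu\hat y(t),\dots,U_\mu\hat y(t+\tau-1))$. Call a law $\nu$ with characteristic function $\chi_\nu$ *admissible* if, for some $O$,

$$\big|\chi_\nu(\vec s)\,e^{-\sigma^2|\vec s|^2/2}-\hat\chi_O(\vec s)\big|\le\eta\quad\text{for all }|\vec s|\le1/\eta.\tag{8}$$

Define $\hat\Delta$ as the infimum of $\Delta(r;\nu)$ over admissible laws.

Stage 1 recovers the trajectory in an unknown frame. Stage 2 seeks the frame in which the denoised data are most compressible. The search is related to independent component analysis, whose sample complexity is also linear [20]. Here, however, the sites are dependent and the frame need not be identifiable.

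## 4. Recurrence analysis of mixing lattices

Throughout this section $N\to\infty$ and $n/N\to\infty$. The lattice may vary with $N$, while $K$ is fixed. Constants $C$ depend only on $K,q,p,\sigma$.

We call a random quantity *small* if, for any $\delta>0$, the free parameters can be fixed so that it is below $\delta$ with probability at least $1-\delta$ for all large $N$. The parameters depend on the lattice only through $K$.

### 4.1. Independent blocks

Let $Y$ be the matrix with rows $\vec y(t)$, and let $\Sigma$ be the covariance of $\vec x+\sigma\vec\xi$. Put $V=\operatorname{tr}\Sigma^2$ and $G=YY^{\sf T}/\sqrt V$.

Following Bernstein's method, cut the sites into $m=\lfloor N/b\rfloor$ blocks of length $b>2\ell$. Let $\tilde Y$ have entries $x^{(\ell)}+\sigma\xi$, except for zeros at the last $2\ell$ sites of each block and at the leftover sites. Its blocks of columns are i.i.d., and rows more than $2\ell$ apart are independent. Define $\tilde\Sigma,\tilde V,\tilde G$ accordingly.

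**Lemma 1.** *We have $N/C\le V\le CN$ and*

$$\mathbb E\|G\|_2^2\le Cn^2,\qquad \mathbb E\big(|\vec y(t)|^2-\operatorname{tr}\Sigma\big)^2\le CN,\qquad \mathbb E\langle\vec u,\vec x(t)\rangle^4\le C|\vec u|^4.$$

*For large $\ell$ and then large $b$, $\|G-\tilde G\|_2/n$ is small. For some $L$ depending on $\ell,b$, we have $\|\tilde G\|_\infty\le Ln/\sqrt N$ with probability tending to one.*

*Proof.* Consider a centred $n\times qN$ array $z$ whose entries depend only on symbols and noise within range $\ell$. Suppose that they have $L^4$ norm at most $\zeta$ and vanish outside $N'$ sites. The expectation of $z_{ik}z_{jk}z_{jl}z_{il}$ vanishes unless the two times or the two sites are within $2\ell$. Since $n\ge N$,

$$\mathbb E\|z\|_4^4\le C(\ell+1)\zeta^4n^2N'.\tag{9}$$

Apply this to the noise and to each term of $x=x^{(0)}+\sum_{\ell\ge1}(x^{(\ell)}-x^{(\ell-1)})$. By (1), these terms have $L^4$ norms at most $Ce^{-\ell/C}$. The boundary matrix has $\mathbb E\|\beta\|_4^4\le Kn^2$. Minkowski's inequality gives

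$$\mathbb E\|Y\|_4^4\le Cn^2N,\qquad \limsup\frac{\mathbb E\|Y-\tilde Y\|_4^4}{n^2N}\le C\big(e^{-\ell/C}+\ell^2/b\big).$$

Both $\|YY^{\sf T}-\tilde Y\tilde Y^{\sf T}\|_2$ and $\|Y^{\sf T}Y-\tilde Y^{\sf T}\tilde Y\|_2$ are at most $(\|Y\|_4+\|\tilde Y\|_4)\|Y-\tilde Y\|_4$. For $\vec\beta=0$ we have $\Sigma=\mathbb EY^{\sf T}Y/n$. Hence $V\le CN$, and $\|\Sigma-\tilde\Sigma\|_2/\sqrt N$ is small. Also $V\ge(\operatorname{tr}\Sigma)^2/(qN)\ge N/C$. This proves the claims on $V$, $G$ and $G-\tilde G$.

By (1), the variables $|x_k+\sigma\xi_k|^2$ have exponentially decaying covariances. The term $\vec\beta$ changes $|\vec y|^2$ by $O(\sqrt N)$ in $L^2$. This gives the bound on $|\vec y|^2$.

The $\ell$th telescoping term of $\langle\vec u,\vec x\rangle$ splits into $2\ell+1$ sums of independent centred variables. Each has $L^4$ norm at most $Ce^{-\ell/C}|\vec u|$, which gives the fourth-moment bound.

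Finally, $\tilde Y$ splits into $(2\ell+1)qb$ submatrices with independent centred subgaussian entries. Each has operator norm $O(\sqrt n+\sqrt N)$ with probability tending to one [21, Thm. 4.4.5]. ∎

### 4.2. Linearizing the threshold

Let $\|E\|_\sharp$ be the sum of the $qN$ largest singular values of $E$, divided by $n\sqrt N$. Hölder's inequality gives

$$\|E\|_\sharp\le \sqrt q\,\|E\|_2/n,\qquad \|E\|_\sharp\le q^{3/4}N^{1/4}\|E\|_4/n.\tag{10}$$

A *$J$-block matrix* is constant on each pair of groups, for some partition of the times into at most $J$ groups. As in [11], we expand the threshold in Hermite polynomials.

**Lemma 2.** *Fix $J$. In probability, uniformly over all $J$-block matrices $\theta$ with entries in $[-\infty,\infty]$,*

$$\|\Theta(G-\theta)-\Psi(\theta)\|_\infty/n\to0,\tag{11}$$

$$\|\Theta(G-\theta)-\Psi(\theta)-\varphi(\theta)\circ G\|_\sharp\to0.\tag{12}$$

*Proof.* First take a fixed scalar $\theta$, and $\tilde G$ in place of $G$. For $|i-j|>2\ell$ write $\tilde G_{ij}=\sum_{\mu\le m}\zeta_\mu$, with one term for each block of sites. The $\zeta_\mu$ are i.i.d. and centred with variance $1/m$, and every moment of $\sqrt m\,\zeta_\mu$ is bounded. So $\tilde G_{ij}$ converges, with all moments, to a standard normal variable.

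Let $E^{(s)}_{ij}$ be the sum of $\zeta_{\mu_1}\cdots\zeta_{\mu_s}$ over ordered tuples of distinct indices. Put $E^{(s)}_{ij}=0$ on the band $|i-j|\le2\ell$. In every $L^k$ with $k<\infty$, we have $\sum\zeta_\mu^2\to1$, while the higher power sums tend to zero. Compare coefficients in the formal identity

$$\prod_\mu(1+z\zeta_\mu)=\exp\Big(z\sum\zeta_\mu-\tfrac{z^2}2\sum\zeta_\mu^2+\cdots\Big).$$

This gives the classical relation $E_{ij}^{(s)}-H_s(\tilde G_{ij})\to0$ in $L^2$, where $H_s$ is the Hermite polynomial [22].

Next expand $\|E^{(s)}\|_4^4$ as a sum over four times. If these are pairwise more than $2\ell$ apart, independence and centring force the same set of $s$ blocks to occur in all four factors. With $\Sigma_0$ the covariance of one block, $\tilde V=m\operatorname{tr}\Sigma_0^2$, and the expectation equals

$$(s!)^4\binom ms\big(\operatorname{tr}\Sigma_0^4/\tilde V^2\big)^s\le(s!)^3m^{-s}.$$

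The remaining $O(n^3)$ terms have bounded expectation by Hölder's inequality. Therefore

$$\mathbb E\|E^{(s)}\|_4^4=O(n^4N^{-s}+n^3).$$

It follows that $\|E^{(s)}\|_\infty/n\to0$ for $s\ge1$. By (10), $\mathbb E\|E^{(s)}\|_\sharp^4=O(N^{1-s}+N/n)\to0$ for $s\ge2$.

In the Gaussian $L^2$ space,

$$\Theta(g-\theta)=\Psi(\theta)+\varphi(\theta)g+\sum_{s\ge2}c_sH_s(g).$$

Truncate this series at a large fixed order. By convergence in law and of moments, the remainder evaluated on $\tilde G$ off the band has small $\|\cdot\|_2/n$. The band contributes $O(\sqrt{nN})=o(n)$ to the Frobenius norm. This proves (11) and (12) for $\tilde G$.

The matrices $\Theta(G-\theta)$ and $\Theta(\tilde G-\theta)$ differ only where $|G_{ij}-\tilde G_{ij}|>\eta$ or $|\tilde G_{ij}-\theta|\le\eta$. For small $\eta$ and then suitable $\ell,b$, this is a small fraction of the pairs. With Lemma 1 and (10), both statements pass to $G$.

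They hold uniformly in scalar $\theta$ by taking a fine grid. Indeed, by (11) at the grid points, only a small fraction of the entries lies between neighbouring grid points or beyond the extreme ones. Finally, restricting a matrix to a pair of groups increases neither norm, and there are at most $J^2$ pairs. ∎

Because of the uniformity, $\theta$ may depend on the data. Applying (11) to $\theta\pm2\eta$ shows that

$$n^{-2}\,\#\{(i,j):|G_{ij}-\theta_{ij}|\le\eta\}\le2\eta+o(1).\tag{13}$$

### 4.3. Transitivity

Put $a_i=(|\vec y(i)|^2-\varepsilon^2/2)/(2\sqrt V)$. Then (5) reads

$$R=\Theta(G-A),\qquad A_{ij}=a_i+a_j.\tag{14}$$

By Lemma 1, the numbers $(|\vec y(i)-\vec y(j)|^2-2\operatorname{tr}\Sigma)/\sqrt V$ have a mean square with bounded expectation. The square of their $p$-quantile is at most this mean square divided by $\min(p,1-p)$. Hence

$$\mathbb E(\varepsilon^2-2\operatorname{tr}\Sigma)^2\le CN,\qquad \mathbb E\,n^{-1}\textstyle\sum_i a_i^2\le C.\tag{15}$$

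Round the $a_i$ to a fine grid on a long interval. This gives a block matrix $A^\circ$ that is close to $A$ on all but a small fraction of the pairs. By (13), $R$ and $\Theta(G-A^\circ)$ differ on a small fraction of the pairs. Then (11) yields

$$\|R-P\|_\infty/n\to0,\qquad P=\Psi(A).\tag{16}$$

*Proof of Theorem 2.* Coinciding indices contribute $O(n^2)$ to the sums in (6), so we may include them. By (16), replacing $R$ with $P$ one factor at a time changes each sum by $o(n^3)$. The denominator for $R$ is at least $p^2n^3$, by the Cauchy–Schwarz inequality.

Choose $i,j,k$ independently and uniformly. Both $P_{ij}P_{ik}$ and $P_{jk}$ are decreasing functions of the independent variables $a_i,a_j,a_k$. By Harris' inequality [23] they are nonnegatively correlated. Thus

$$\mathcal T\ge n^{-2}\sum P_{jk}-o(1)\ge p-o(1).\qquad∎$$

### 4.4. Reconstructing the trajectory

**Proposition 1.** *For suitable $J,B,L$, the error $\min_O\|\hat Y-YO\|_2/\sqrt{nN}$, minimized over orthogonal $O$, is small.*

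*Proof.* We first show that $\hat\theta$ approximates $A$. Put $F(a)=n^{-1}\sum_j\Psi(a+a_j)$. By (16), the local recurrence rate of $i$ is within $1/J$ of $F(a_i)$ for all but $o(n)$ times.

By (15), with probability close to one we have $n^{-1}\sum a_j^2\le B_0^2$ for a large constant $B_0$. Then $|F'(a)|\ge\frac34\varphi(|a|+2B_0)$. So two non-exceptional times in the same group with $|a_i|,|a_j|\le B_1$ satisfy

$$|a_i-a_j|\le \frac{4}{J\varphi(B_1+2B_0)}.$$

Take $B_1$ large and then $J$ large. Then $P$ is close, in $\|\cdot\|_2/n$, to a block matrix on these groups, and hence to its own block average. The block average of $R-P$ has Frobenius norm at most $\sqrt J\,\|R-P\|_\infty$. Therefore $\|\hat P-P\|_2/n$ is small.

Together with (15), this shows that for any fixed $\eta$ the fraction of pairs with $|\hat\theta_{ij}-A_{ij}|>\eta$ is small. By (13), so is the fraction on which $R$ and $\Theta(G-\hat\theta)$ differ.

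Let $W_{ij}=1/\varphi(\hat\theta_{ij})$ if $|\hat\theta_{ij}|\le B$, and $W_{ij}=0$ otherwise. Then $Q-\tilde G=E_1+E_2$, where

$$E_1=(G-\tilde G)-\mathbf 1\{|\hat\theta|>B\}\circ G+W\circ\big(R-\Theta(G-\hat\theta)\big),$$

$$E_2=W\circ\big(\Theta(G-\hat\theta)-\Psi(\hat\theta)-\varphi(\hat\theta)\circ G\big).$$

Choose first $\ell,b,L$, then $B$, and then $J$. Each term of $E_1$ has small $\|\cdot\|_2/n$:

- For the first term, this is Lemma 1.
- The second is supported on a small fraction of the pairs. There we replace $G$ by $\tilde G$, discard the band, and use the bounded fourth moments off the band.
- The third has entries bounded by $1/\varphi(B)$, on a fraction of the pairs that becomes small as $J$ grows.

Since $W$ is a bounded $J$-block matrix, (12) gives $\|E_2\|_\sharp\to0$.

The matrix $\hat G$ is a nearest point to $Q$ among positive semidefinite matrices of rank at most $qN$ and operator norm at most $Ln/\sqrt N$. With probability tending to one, $\tilde G$ belongs to this set. By von Neumann's trace inequality,

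$$\|\hat G-\tilde G\|_2^2\le2\langle E_1+E_2,\hat G-\tilde G\rangle\le2\|E_1\|_2\|\hat G-\tilde G\|_2+4Ln^2\|E_2\|_\sharp.$$

Hence $\|\hat G-G\|_2/n$ is small. The Procrustes formula and the Powers–Størmer inequality [24] now give

$$\min_O\|Z-V^{-1/4}YO\|_2^2\le\|\hat G^{1/2}-G^{1/2}\|_2^2\le\|\hat G-G\|_1\le\sqrt{2qN}\,\|\hat G-G\|_2.$$

This is small relative to $\|V^{-1/4}Y\|_2^2$, which has order $n\sqrt N$. Finally, $\|Y\|_2^2/(n\varepsilon^2/2)\to1$ by Lemma 1 and (15), so the rescaling restores the correct size. ∎

### 4.5. Dimension and entropy

**Proposition 2.** *Fix $r,M,\tau$ and $\delta>0$. For suitable $\eta,J,B,L$ and all large $N$, with probability at least $1-\delta$,*

$$\inf_{M'}\Delta_{M',\tau}(r)-\delta\le\hat\Delta\le\Delta_{M,\tau}(r).$$

*Proof.* Let $\nu_O$ be the law of $(U_\mu\vec x(t),\dots,U_\mu\vec x(t+\tau-1))$ with $\mu$ chosen uniformly. Rotating $\hat Y$ does not change $\hat\Delta$, so we may assume that $\hat Y$ is close to $Y$ itself. We claim that, for fixed $\eta$,

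$$\sup_O\ \sup_{|\vec s|\le1/\eta}\big|\hat\chi_O(\vec s)-\chi_{\nu_O}(\vec s)e^{-\sigma^2|\vec s|^2/2}\big|\quad\text{is small}.\tag{17}$$

A change of the trajectory by $\delta'$ in root mean square per site changes these characteristic functions by at most $C\eta^{-1}\sqrt{M\tau}\,\delta'$. This holds for all $O$, because $\sum_\mu|U_\mu\vec v|^2\le|\vec v|^2$. By Proposition 1 and (1), we may therefore replace $\hat y$ with $\vec x^{(\ell)}+\sigma\vec\xi$, and $\vec x$ with $\vec x^{(\ell)}$.

Stack $\tau$ successive observations into a vector $\vec w(t)$. Every exponent in $\hat\chi_O$ has the form ${\rm i}\langle\vec u,\vec w(t)\rangle$ with $|\vec u|=|\vec s|$. In each residue class of $t$ modulo $2\ell+\tau$, the vectors $\vec w(t)$ are i.i.d. Let $n'$ be the size of a class. Symmetrization and the contraction principle [25], applied to sine and cosine, give

$$\mathbb E\sup_{|\vec u|\le1/\eta}\Big|\frac1{n'}\sum_t\big(e^{{\rm i}\langle\vec u,\vec w(t)\rangle}-\mathbb Ee^{{\rm i}\langle\vec u,\vec w(t)\rangle}\big)\Big|\le\frac C\eta\sqrt{\frac{\mathbb E|\vec w|^2}{n'}}=O\big(\sqrt{N/n}\big).$$

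The noise contributes the factor $e^{-\sigma^2|\vec s|^2/2}$ in every frame. This proves (17). We work on the event that the supremum in (17) is at most $\eta$.

For $O=I$, the law $\nu_O$ is the true pattern law, and it is admissible. This gives the upper bound.

For the lower bound, take any codebook for $\nu_O$ and use it on each group $\mu$. Code the remaining coordinates by zero and rotate back. The result has at most $e^{rN\tau}$ words. There are fewer than $qM\tau$ remaining coordinates, each of bounded variance by Lemma 1. Thus, for every $O$,

$$\Delta_{N,\tau}(r)^2\le\Delta(r;\nu_O)^2+CM/N.\tag{18}$$

It remains to show that, for small $\eta$, an admissible $\nu$ satisfies $\Delta(r;\nu)\ge\Delta(r;\nu_O)-\delta/2$ for the $O$ in (8). The laws $\nu_O$ have uniformly bounded fourth moments by Lemma 1.

If no $\eta$ worked, there would be laws $\nu_i,\nu_i'$ violating this inequality, with $\nu'_i$ obeying that moment bound and $\chi_{\nu_i}-\chi_{\nu_i'}\to0$ pointwise. Along a subsequence, $\nu_i'\to\nu_*$ in quadratic Wasserstein distance, so $\Delta(r;\nu_i')\to\Delta(r;\nu_*)$. By Lévy's continuity theorem, $\nu_i\to\nu_*$ weakly.

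Take nearly optimal codebooks for $\nu_i$, and a further subsequence along which each word converges or escapes to infinity. Skorokhod's representation and Fatou's lemma give $\liminf\Delta(r;\nu_i)\ge\Delta(r;\nu_*)$. This is a contradiction. ∎

**Lemma 3.** *For fixed $r$ and $j\to\infty$, we have $\Delta_{j!,1}(r)\to\Delta_1(r)$ and $\Delta_{j!,j!}(r)\to\Delta_\infty(r)$, uniformly over $K$-mixing lattices.*

*Proof.* Product codebooks show that $\Delta_{M,\tau}$ does not increase when $M$ and $\tau$ are replaced by multiples. So both sequences decrease to the stated limits.

The quantity (3) is 1-Lipschitz under couplings, in root mean square per site and step. Replace $x$ by $x^{(\ell)}$, set to zero on corridors of width $2\ell$ between $b\times b$ squares. For suitable $\ell,b$, this changes all terms by a uniformly small amount. The new field consists of i.i.d. squares, and each of its time slices outside the corridors consists of i.i.d. segments.

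For such fields, the terms with $j\ge b$ again decrease in $j$. They are equi-Lipschitz functions of the law of one square or segment, and these laws lie in a compact set in Wasserstein distance. Their convergence is therefore uniform. Hence the original sequences are uniformly Cauchy. ∎

*Proof of Theorem 1(a).* Fix an integer $j$. Use Lemma 3 and Proposition 2 with $K=j$ to estimate $\Delta_1(j)$, and $\Delta_\infty(r)$ for $r\in\{1/j,2/j,\dots,j\}$. Proposition 2 holds along every sequence of $j$-mixing lattices with $N\to\infty$ and $n/N\to\infty$. Hence there is $C_j$ such that, for $\min(N,n/N)\ge C_j$, all these estimates have error at most $e^{-j^2}$ with probability at least $1-1/j$.

Choose the largest $j\le N$ with $C_j\le\min(N,n/N)$. Then $j\to\infty$, and any given mixing lattice is eventually $j$-mixing. Put

$$\hat d=\frac{j}{\ln(1/\hat\Delta_1(j))},\qquad \hat h=\min\{r:\hat\Delta_\infty(r)\le e^{-j^2}\},$$

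where $r$ runs over the grid, and $\hat h=j$ if no $r$ qualifies.

If $d>0$, then $\Delta_1(j)=e^{-j/d+o(j)}$ dominates the error, so $\hat d\to d$. If $d=0$, both $\Delta_1(j)$ and the error decay faster than exponentially, so $\hat d\to0$.

Every grid point $r>h$ qualifies. For fixed $r_0<h$ we have $\Delta_\infty(r_0)>0$, so eventually no $r\le r_0$ qualifies. Thus $\hat h\to h$. ∎

## 5. Application on lattices of baker maps

We now prove Theorem 1(b). We construct two maps with equal correlation functions up to order six, and show that a short RP cannot separate the corresponding lattices.

### 5.1. The two maps

Let $m=2^{13}$, let $\Lambda$ be a positive integer, and let $0<\eta<1$. For $s\in\{0,\dots,m\}$ put

$$b(s)=\prod_{0\le s'\le m,\ s'\ne s}(1+\Lambda s'),\qquad \gamma(s)=\frac{\eta+s}{m+1}.$$

Both $1/b(s)$ and $\gamma(s)$ are affine in $s$. For $0\le j<m$, put $(s_j^A,s_j^B)=(j,m)$ if the binary digit sum of $j$ is even, and $(s_j^A,s_j^B)=(m,j)$ otherwise.

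For either map, cut $[0,1)$ into $m$ equal cells, and cut cell $j$ into $b(s_j)$ equal intervals. For $u$ in such an interval $[c,c+l)$ of cell $j$, define

$$(u,v,w)\mapsto\big((u-c)/l,\ c+\gamma(s_j)\,l\,v,\ \gamma_0w\big).\tag{19}$$

Here $\gamma_0>0$ is smaller than all the other contraction factors. This is a generalized baker map with one additional damped variable, which vanishes on the attractor. For $q>3$ we add more damped variables.

Under the natural measure, the successive intervals are i.i.d. with probabilities $l$, and

$$u(t)=c_t+l_tu(t+1),\qquad v(t+1)=c_t+\gamma_tl_tv(t).\tag{20}$$

A lattice of independent copies, centred and scaled by an amplitude $\alpha>0$, is therefore mixing. The two leading Lyapunov exponents of one map are

$$\lambda_+=\frac1m\sum_j\ln\big(mb(s_j)\big),\qquad \lambda_-=-\lambda_++\frac1m\sum_j\ln\gamma(s_j).$$

The symbols can be read off from $u$, so $h=\lambda_+=\lambda_{\max}$. The contracted images do not overlap, so the information dimension of one site is $1+\lambda_+/|\lambda_-|$ [26]. For independent sites this equals $d$ [16], and it also equals $D_{\rm KY}/N$.

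We have $s_0^A=0$, while all other $s_j^A$ and all $s_j^B$ are at least 1. As $\Lambda\to\infty$, it follows that $h^A-h^B=m^{-1}\ln\Lambda+O(1)$ and $d^B\to2$, uniformly in $\eta$. For fixed $\Lambda$, we have $d^A\to1$ as $\eta\to0$. This gives the values required in Theorem 1(b).

**Lemma 4.** *The two processes $(u(t),v(t))$ have the same joint moments of order at most six, at arbitrary times.*

*Proof.* Iterating (20) gives uniformly convergent series that are affine in each triple $(c_t,l_t,\gamma_tl_t)$. By independence, it suffices to match the moments of one triple up to total degree six.

In cell $j$ we have $l=1/(mb)$ and $c=(j+i/b)/m$, with $i$ uniform on $\{0,\dots,b-1\}$. The mean of $(i/b)^k$ is a polynomial in $1/b$ of degree at most $k$. Each conditional moment is therefore a polynomial $F(j,s_j)$ of total degree at most 12.

The difference between A and B is $m^{-1}\sum_j\pm[F(j,j)-F(j,m)]$, with the sign given by the parity of the digit sum. It vanishes by Prouhet's identity, since $\sum_j\pm e^{jz}=\prod_{i=0}^{12}(1-e^{2^iz})$ has a zero of order 13 at $z=0$. ∎

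### 5.2. Indistinguishable recurrence plots

**Proposition 3.** *There is an absolute constant $c_0>0$ with the following property. For fixed $\alpha,\sigma>0$ and $n\le c_0(\sigma/\alpha)^4N$, the laws of $YY^{\sf T}$ under A and B have total variation distance $O(N^{-1/4}\ln^7N)$.*

*Proof.* We combine Lindeberg's replacement method with the hidden-direction calculation used in non-Gaussian component analysis [27]. Replace the sites one at a time. It suffices to show that each replacement costs $O(N^{-5/4}\ln^7N)$.

*Hiding the site.* Let $X$ be the $n\times2$ matrix of centred values of $(u,v)$ at the replaced site. Join its two observed columns to the $N$ columns of the variables $w$, which contain only noise. This gives an $n\times(N+2)$ matrix $Y_0=(\alpha X,0)+\sigma\Xi$, with $\Xi$ standard Gaussian. The matrix $YY^{\sf T}$ is $Y_0Y_0^{\sf T}$ plus an independent term that the replacement does not affect.

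Multiplying $Y_0$ on the right by a uniformly random orthogonal matrix leaves $Y_0Y_0^{\sf T}$ unchanged. So it suffices to compare the two laws of $\alpha XU+\sigma\Xi$, where $U$ has two uniformly random orthonormal rows.

Let $L_A,L_B$ be their densities with respect to the law of $\sigma\Xi$. Their total variation distance is at most half the $L^2$ norm of $L_A-L_B$. Gaussian integration gives

$$\|L_A-L_B\|_{L^2}^2=\mathbb E_\rho\big[Z_{AA}-2Z_{AB}+Z_{BB}\big],\tag{21}$$

$$Z_{AB}(\rho)=\mathbb E[e^S\mid\rho],\qquad S=\frac{\alpha^2}{\sigma^2}\sum_{t=1}^nX(t)^{\sf T}\rho\,X'(t).$$

Here $X,X'$ are independent trajectories of A and B, and $Z_{AA},Z_{BB}$ are defined likewise. The $2\times2$ matrix $\rho=UU'^{\sf T}$ comes from two independent copies of $U$. Each of its entries is distributed as a coordinate of a random unit vector in $\mathbb R^{N+2}$. Hence

$$\mathbb P(\|\rho\|_2>y)\le8e^{-Ny^2/8}.\tag{22}$$

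*Large overlaps.* The influence of a symbol on $X(t)$ decays geometrically with ratio at most $1/m$. The bounded differences inequality therefore gives, for all vectors $f_t$,

$$\mathbb E\exp\sum_t\langle f_t,X(t)\rangle\le\exp\Big(C_0\sum_t|f_t|^2\Big),$$

with $C_0$ absolute. Condition on $X'$, use $|X'(t)|^2\le2$, and put $c_0=1/(64C_0)$. Then each $Z$ is at most $e^{N\|\rho\|_2^2/32}$, and (22) gives $\mathbb E_\rho Z^2\le9$. By the Cauchy–Schwarz inequality, the event $\|\rho\|_2>N^{-1/2}\ln N$ contributes less than any fixed power of $1/N$ to (21).

*Small overlaps.* Let $\|\rho\|_2\le N^{-1/2}\ln N$. The same subgaussian bound shows that $S$ has $L^6$ norm $O(\ln N)$. Replace $X,X'$ by their approximations of range $\ell=\lceil\ln N\rceil$. Since $m^{-\ell}\le N^{-9}$, the new sum $S'$ satisfies $|S-S'|=O(N^{-8})$.

By Lemma 4, the first six cumulants of $S$ are the same for AA, AB and BB. Those of $S'$ therefore agree up to $O(N^{-7})$.

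For the higher cumulants we use the following bound [28, Ch. 9]. A sum of $n$ variables bounded by $a$, with a dependency graph of maximal degree $D$, has cumulants

$$|\kappa_j|\le2^{j-1}j^{j-2}n(D+1)^{j-1}a^j.$$

For $S'$ we have $D\le4\ell$ and $a=O(N^{-1/2}\ln N)$. Thus $|\kappa_j|/j!\le n(CN^{-1/2}\ln^2N)^j$. For large $N$ the cumulant series has radius of convergence greater than one, and it sums to $\ln\mathbb Ee^{S'}$. Its terms with $j\ge7$ total $O(N^{-5/2}\ln^{14}N)$.

Consequently, both $Z_{AB}$ and $Z_{BB}$ equal $Z_{AA}\big(1+O(N^{-5/2}\ln^{14}N)\big)$. Since $\mathbb E_\rho Z_{AA}\le3$, the expression (21) is $O(N^{-5/2}\ln^{14}N)$. Taking the square root and summing over the $N$ sites completes the proof. ∎

*Proof of Theorem 1(b).* Choose $\Lambda,\eta$ as in Section 5.1, and choose $\alpha$ with $c_0(\sigma/\alpha)^4\ge C$. The distance matrix, and with it $R$ and $\varepsilon$, is a function of $YY^{\sf T}$. Proposition 3 applies. ∎

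The two maps and their amplitude do not depend on $N$. Their noisy single-site laws differ, because Gaussian convolution is injective. A single spatially resolved snapshot therefore separates them as $N\to\infty$. The information is lost in passing to distances between whole states.

## 6. Conclusion

For mixing lattices, we have answered the question of [2] on the required length of the time series. One binary RP determines the dimension density and the entropy density, at any known noise level, as soon as the length grows faster than the system size. With positive noise, no recurrence based method achieves this for all such lattices from a length proportional to the size. The transitivity dimension at a fixed recurrence rate saturates, however long the series is.

The results are asymptotic and give no numerical error bars at $N\le50$. The lower bound uses the observational noise. The first stage of the estimator is an eigenvalue computation, but we know no efficient algorithm for the second. Verifying the mixing hypothesis for the Lorenz96 model remains open.
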